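\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Exact Weak-Stress Failure Probabilities of 1D Heterogeneous Materials with Continuous Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The failure probability of a long 1D array of bonds with continuously distributed strengths and local load sharing is determined at weak stress $\sigma$, with a relative error that is proved to vanish. The logarithm of the failure rate per bond is $-2A/\sigma+B\sqrt{2/\sigma}+\cdots$, where $A$ and $B$ are explicit integrals of the bond-strength distribution. For uniform and Weibull bonds the remaining terms are found explicitly, down to a constant given by a convergent sequence. The modified-Gumbel form therefore has exponent one and no logarithm at leading order, but it misses a factor that diverges faster than any power of $1/\sigma$. The same method gives the coefficient of the Weibull law in the tough region, the probability of failure from a free surface, and the limit law of the strength.
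\end{abstract}

\section{Introduction}

A large disordered sample breaks when one rare flaw becomes unstable, so its reliability at low stress is set by the probability of producing such a flaw. For randomly diluted networks this reasoning leads to the modified-Gumbel form~\cite{dlb}
\begin{equation}
F_n(\sigma)=1-\exp[-an\exp(-\Lambda/\sigma^{\alpha})] \label{gum}
\end{equation}
for the failure probability of $n$ bonds at stress $\sigma$. With continuous disorder the flaw is not present beforehand. It grows under load, in any of a great many orders, and it may absorb other cracks on the way. Simulations and crack-growth estimates support forms close to Eq.~\ref{gum} in this case as well~\cite{kahng,mpb,bssz}, but they do not carry out the sum over histories.

With equal load sharing the strength is asymptotically Gaussian~\cite{daniels}. The simplest model with extreme-value behavior is the 1D {\em local-load-sharing} (LLS) model of Harlow and Phoenix~\cite{hp}. Its weakest-link property at fixed stress was established by Kuo and Phoenix~\cite{kp}, and approximations by products of successive bond-failure probabilities go back to Smith and Phoenix~\cite{smith}. Precise weak-stress asymptotics are known when the strengths take only two values~\cite{two}. For uniform strengths, Kloster, Hansen and Hemmer~\cite{khh} estimated the breaking stress to be $2/\log n$. Wu and Leath~\cite{wl} gave a compact exact recursion, evaluated it numerically, and proposed
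\begin{equation}
F_n(\sigma)=1-\exp\{-an\exp[c\log(\sigma)/\sigma^\alpha]\}\ ,\qquad \alpha=0.90\pm0.05\ , \label{fit}
\end{equation}
for the brittle region. In the tough region they found $F_n\approx c(n,m)\sigma^{mn}$ for bonds of Weibull modulus $m$, and estimated $c(n,m)\sim(n!)^{\gamma m}$ with $\gamma<1$. Later, Mahesh and Phoenix~\cite{mp} enclosed the strength distribution for power-law bonds between two weakest-link distributions, showing that the model is brittle however large the disorder. To our knowledge, the weak-stress failure rate has not been found up to a factor tending to one for uniform, Weibull or similar bonds. We find it here. From bootstrap percolation we borrow the notion of an internally spanned set and the use of cracks of intermediate size~\cite{al}. The two leading terms of our result also have analogues there~\cite{holroyd,second}.

The model has $n$ bonds in a row, with independent strengths of continuous distribution function $G$. A maximal run of broken bonds is a crack. An intact bond lying between cracks of lengths $l,l'\ge0$ carries the stress $[1+(l+l')/2]\sigma$, and it breaks if this exceeds its strength. Stresses only increase, so the final state does not depend on the order of breaking. We write $F_n$ for the probability that all bonds break under the {\em interior} boundary condition, in which the sample is flanked by unbreakable bonds. We assume that
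\begin{enumerate}
\item[(i)] $G(x)/x^m\to1$ as $x\to0$, for some $m>0$ (this fixes the unit of stress);
\item[(ii)] $\log G$ is concave in $\log x$, so that $\mu(x)=xG'(x)/G(x)$ is nonincreasing, with $\mu(0+)=m$;
\item[(iii)] $G$ has a finite third moment.
\end{enumerate}
These conditions hold for every Weibull distribution $1-\exp(-x^m)$ and every power law $x^m$ on $[0,1]$, including the uniform distribution. Put $q=G'/G$, $z=2/\sigma$, and
\begin{equation}
A=-\int_0^\infty\log G(x)\,dx\ ,\qquad B=\int_0^\infty\sqrt{q(x)}\,dx\ .
\end{equation}
Define $\Phi(z)$ by
\begin{equation}
y''=zq(x)\,y\ ,\qquad y(\infty)=1\ ,\qquad \Phi(z)=y(0)\ . \label{ode}
\end{equation}
The symbol $\simeq$ means that the ratio of two quantities tends to one. We shall prove that as $\sigma\to0$, uniformly in $n\ge9\sigma^{-3/2}$,
\begin{equation}
F_n(\sigma)\simeq1-e^{-nR(\sigma)}\ ,\qquad
R(\sigma)=\kappa_m(2\pi)^{m/2}\,z^m\,\Phi(z)\,e^{-Az}\ . \label{main}
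\end{equation}
The constant $0<\kappa_m<\infty$ depends on $G$ only through $m$ and is given by Eq.~\ref{kappa}. Section III extends this result to other boundary conditions. Section IV shows that $\log\Phi\simeq B\sqrt z$, and evaluates $\Phi$ for power-law and Weibull bonds. For example,
\begin{align}
R&\simeq\frac{\kappa_1}{\sqrt2}\Big(\frac2\sigma\Big)^{3/4}\exp\Big(-\frac2\sigma+2\sqrt{\frac2\sigma}\,\Big) &&\text{for } G(x)=x\ ,\\
R&\simeq\frac{\kappa_1}{\sqrt{\pi\sigma}}\exp\Big(-\frac{\pi^2}{3\sigma}+\pi\sqrt{\frac2\sigma}\,\Big) &&\text{for } G(x)=1-e^{-x}\ .
\end{align}

\section{Asymptotic Solution of the 1D LLS Recursion}

We first reduce the exact recursion to a three-term relation with a controlled error. We then construct a quantity which this relation almost conserves, and read off the tough and brittle regions from it. Let
$$\eps=\sigma/2\ ,\qquad p_t=G((t+2)\eps)\ ,\qquad P_n=\prod_{k=0}^{n-1}p_k\ ,\qquad f_n=F_n/P_n\ ,$$
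with $F_0=P_0=1$. An interval is {\em spanned} if it breaks completely when all bonds outside it are held intact. For an interval of length $l$ this has probability $F_l$, and it requires every bond to have strength at most $(l+1)\eps$.

\medskip\noindent{\em A homogeneous recursion.}
A configuration is the final state exactly when each of its cracks is spanned and each intact bond bears its stress. These events involve disjoint sets of bonds. Summing over configurations with $j\ge0$ intact bonds gives
$$\sum_{j}\ \sum_{l_0+\cdots+l_j=n-j}F_{l_0}(1-p_{l_0+l_1})F_{l_1}\cdots(1-p_{l_{j-1}+l_j})F_{l_j}=1\ ,$$
which is the recursion of Ref.~\cite{wl} written out. Whether an interval is spanned depends only on which of the ranges $[0,2\eps],(2\eps,3\eps],\dots,(l\eps,(l+1)\eps]$ contains each strength. So $F_l$ is a homogeneous polynomial of degree $l$ in the $p_k$, the same for all distributions. (For uniform bonds the homogeneity appears in Ref.~\cite{khh}.) The identity above holds for arbitrary increasing $p_k\in(0,1)$, and is therefore an identity of polynomials. Its part of degree $n\ge1$ is
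\begin{equation}
\sum_{j}(-1)^j\sum_{l_0+\cdots+l_j=n-j}F_{l_0}\,p_{l_0+l_1}F_{l_1}\cdots p_{l_{j-1}+l_j}F_{l_j}=0\ . \label{alt}
\end{equation}
Let $a_l(r)$ be the signed sum over all ways of continuing a term by $r$ bonds beyond a crack of length $l$. Then $a_l(0)=1$ and
\begin{equation}
a_l(r)=-\sum_{i=0}^{r-1}p_{l+i}F_i\,a_i(r-1-i)\ ,\qquad \sum_{i=0}^nF_i\,a_i(n-i)=0\qquad(r,n\ge1)\ . \label{rec}
\end{equation}
Thus $a_l(1)=-p_l$. For $r\ge2$ the second relation allows a subtraction in the first,
\begin{equation}
a_l(r)=-\sum_{i=0}^{r-1}(p_{l+i}-p_l)\,F_i\,a_i(r-1-i)\ . \label{sub}
\end{equation}
This cancellation is what makes the coalescence of cracks a small effect. We denote by $Z_n$ the sum of the absolute values of the $2^n$ terms of Eq.~\ref{alt}. Clearly $Z_n\le(2p_n)^n$.

\medskip\noindent{\em Preliminary bounds.}
Let $N=\lceil\eps^{-3/2}\rceil$. Until Eq.~\ref{linear}, $\eps$ is small, $n$ exceeds a large constant, and $n\le3N$. The letters $c,C$ denote positive constants depending only on $G$. Let $x_+\le\infty$ be the upper end of the support of $G$, fix $x_0<x_+$ with $\mu(x_0)\ge m/2$, and put
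$$\nu=\min(n,\,x_0/2\eps)\ge cn^{2/3}\ ,\qquad\lambda=e^{-m}p_n\ .$$
By (ii), for $0\le s\le t$,
\begin{equation}
\frac{p_t}{p_s}\le\Big(\frac{t+2}{s+2}\Big)^m\ ,\qquad\text{and}\qquad
\frac{p_t}{p_s}\ge\Big(\frac{t+2}{s+2}\Big)^{m/2}\quad\text{if }t\le\nu\ . \label{ratio}
\end{equation}
Hence $p_0/p_n\le Cn^{-m/3}$, and we can fix $\delta<1/4$ so small that $2p_{2\delta\nu}\le\lambda/e$. Also
\begin{equation}
P_n/P_{n-u}\ge\lambda^u\quad(0\le u\le n)\ ,\qquad P_kP_l\le e^{-c\nu}P_{k+l}\quad(k,l\ge\delta\nu)\ . \label{prod}
\end{equation}
For $u=n$ the first inequality follows from Eq.~\ref{ratio} and $(n+1)!\ge[(n+2)/e]^n$. It then holds for smaller $u$ because $p_k$ increases. For the second, write $P_kP_l/P_{k+l}=\prod_{i<l}p_i/p_{k+i}$. Every factor is at most $1$, and those with $i<\delta\nu/4$ are at most $2^{-m/2}$.

We also need, for all $n\ge1$,
\begin{equation}
1\le f_{n-1}\le f_n\le\exp[C\sqrt n\log(n+1)]\ . \label{apriori}
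\end{equation}
Monotonicity follows from $F_n\ge p_{n-1}F_{n-1}$. For the upper bound, we claim that a spanned interval of length $n$ contains intervals $J_1\subset\cdots\subset J_n$, with $|J_k|=k$, such that at most one bond of $J_k$ is stronger than $(k+1)\eps$. Indeed, break the bonds one at a time. The last bond separates two spanned intervals, possibly empty. By induction the longer one has such a chain. Continue this chain across the last bond and then across the shorter interval. In the new members of the chain only the last bond can be too strong, which proves the claim.

Now take $t=\lceil\sqrt n\rceil$ and $k_i=\min(it,n)$ for $0\le i\le s=\lceil n/t\rceil$. There are at most $n^{2s}$ ways to choose the $J_{k_i}$ and one exceptional bond in each $J_{k_i}\setminus J_{k_{i-1}}$. Therefore
$$F_n\le n^{2s}\prod_{i=1}^sp_n\,p_{k_i}^{\,k_i-k_{i-1}-1}\ ,\qquad\text{while}\qquad P_n\ge\prod_{i=1}^sp_{k_{i-1}}^{\,k_i-k_{i-1}}\ .$$
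The ratio is at most $n^{2s}(p_n/p_0)^{s+t}$, and Eq.~\ref{apriori} follows from Eq.~\ref{ratio}.

\medskip\noindent{\em Reduction to three terms.}
Call a crack long if its length is at least $\delta\nu$, and consider the terms of Eq.~\ref{alt} with exactly $h$ long cracks. These cracks can be placed in at most $n^{2h}$ ways. If they leave $u$ other bonds, those have at most $2^u$ configurations. Each such bond contributes a factor at most $p_{2\delta\nu}$, except that each of the at most $2h$ neighbors of the long cracks may contribute a further factor $(n+2)^m$. By Eqs.~\ref{prod} and \ref{apriori}, these terms sum in absolute value to at most $P_ne^{-n}$ if $h=0$, and to at most
$$P_n\exp[\,Ch\sqrt n\log n-c(h-1)\nu\,]$$
if $h\ge1$. There is an extra factor $e^{-\delta\nu}$ if only terms with $u\ge\delta\nu$ are kept. Since $\nu\ge cn^{2/3}$, we obtain
\begin{equation}
Z_n\le P_n\exp[C\sqrt n\log(n+1)]\ . \label{Z}
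\end{equation}
Moreover, the terms with no crack longer than $n-\delta\nu$ are exponentially small. Each of the other terms has exactly one such crack, so
\begin{equation}
\sum_{r+s<\delta\nu}F_{n-r-s}\,a_{n-r-s}(r)\,a_{n-r-s}(s)=O(e^{-c\nu}P_n)\ . \label{one}
\end{equation}

Define
$$Q(t)=\frac{\mu(\eps t)}{t}\ ,\qquad\omega_k=\log\frac{p_k}{p_{k-1}}=\int_{k+1}^{k+2}Q(t)\,dt\ .$$
Both are nonincreasing, and $Q(t)\le m/t$. Let $2\le r<\delta\nu$, $n/2\le l\le2n$ and $0\le i<r$. With $d_k=p_k-p_{k-1}=p_k(1-e^{-\omega_k})$ we have
$$p_{l+i}-p_l\le C\lambda r/n\ ,\qquad|d_{l+i}-d_l|\le C\lambda\,(r/n^2+\omega_l-\omega_{l+r})\ ,$$
$$Z_{r-1}\le2p_r(\lambda/e)^{r-2}\le Cr^me^{-r}n^{-m/3}\lambda^{r-1}\ .$$
Equation~\ref{sub} then gives
\begin{align}
|a_l(r)|&\le C\lambda^re^{-r/2}\,n^{-1-m/3}\ , \label{a1}\\
|a_l(r)-a_{l-1}(r)|&\le C\lambda^re^{-r/2}\,n^{-m/3}(n^{-2}+\omega_l-\omega_{l+r})\ . \label{a2}
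\end{align}

We now sort the terms of Eq.~\ref{one}, using $P_{n-u}\lambda^u\le P_n$. Those with $r,s\le1$ give $F_n-2p_{n-1}F_{n-1}+p_{n-2}^2F_{n-2}$. Those with $r,s\ge2$ give $O(n^{-2-m/3}P_nf_{n-1})$ by Eq.~\ref{a1}. For $r\ge2$ we pair $(r,0)$ with $(r,1)$, and likewise their mirror images. With $l=n-r$, such a pair equals
$$P_l\,\big\{(f_l-f_{l-1})\,a_l(r)+f_{l-1}[a_l(r)-a_{l-1}(r)]\big\}\ ,$$
to which Eqs.~\ref{a1} and \ref{a2} apply. The unpaired terms at the cutoff are $O(e^{-c\nu}P_nf_{n-1})$. Dividing by $P_n$, we arrive at
\begin{equation}
f_n-2f_{n-1}+e^{-\omega_{n-1}}f_{n-2}=E_n\ ,\qquad|E_n|\le Cn^{-m/3}\big(\Delta_{n-1}/n+D_nf_{n-1}\big)\ , \label{three}
\end{equation}
where
$$\Delta_n=\max_{n/2\le k\le n}(f_k-f_{k-1})\ ,\qquad D_n=n^{-2}+\sum_{2\le r<n/4}e^{-r/2}(\omega_{n-r}-\omega_n)\ .$$
Telescoping shows that $\sum_{n\ge L}D_n\le C/L$.

Equation~\ref{three} is a discrete version of $f''=Qf$, whose solutions grow like $\exp\int\sqrt Q$. Physically, $P_n$ is the probability that one crack tip advances without interruption. The factor $f_n$ mainly counts histories in which one tip is held by a strong bond until the advance of the other tip overloads it.

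One consequence is needed below. By Eq.~\ref{three}, $s_n=f_n/f_{n-1}-1$ satisfies $s_{n+1}\le s_n/(1+s_n)+C/n$. For a large constant $M$ and all $n\ge4$, one has $M/(\sqrt n+M)+C/n\le M/\sqrt{n+1}$. Induction, started with Eq.~\ref{apriori}, gives $s_n\le M/\sqrt n$. Hence
\begin{equation}
\Delta_n\le Cf_n/\sqrt n\ . \label{slow}
\end{equation}

\medskip\noindent{\em An almost conserved quantity.}
Equation~\ref{ode} is equivalent to $y(x)=1+z\int_x^\infty(s-x)q(s)y(s)\,ds$. Iteration converges because $\int_0^\infty sq(s)\,ds=A<\infty$. It shows that $y$ is positive, nonincreasing and convex, and that $\Phi$ is a power series with positive coefficients. The function $\varphi(t)=y(\eps t)$ satisfies $\varphi''=Q\varphi$. Put $\psi_n=\sqrt{p_n}\,\varphi(n)$, and form the discrete Wronskian
\begin{align}
H_n&=\psi_nf_n-e^{-\omega_n}\psi_{n+1}f_{n-1}\nonumber\\
&=\psi_n(f_n-f_{n-1})+\sqrt{p_n}\,\big[\varphi(n)-e^{\omega_{n+1}/2-\omega_n}\varphi(n+1)\big]f_{n-1}\ . \label{H}
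\end{align}
Both terms in the second line are nonnegative, and the bracket is at least $\varphi(n)-\varphi(n+1)$. Equation~\ref{three} gives
$$H_{n+1}-H_n=\psi_{n+1}E_{n+1}-f_n\sqrt{p_n}\,\big[\varphi(n)-2e^{\omega_{n+1}/2}\varphi(n+1)+e^{(\omega_{n+2}-\omega_{n+1})/2}\varphi(n+2)\big]\ .$$
Let $b_n=Q(n)^2+Q(n)-Q(n+4)$, so that $\sum_{n\ge L}b_n\le C/L$. The second difference of $\varphi$ is
$$\int_{-1}^1(1-|s|)\,(Q\varphi)(n+1+s)\,ds=Q(n+1)\varphi(n+1)+O(b_n\varphi(n))\ .$$
To see this, replace $Q$ by $Q(n+1)$ and expand $\varphi$ about $n+1$. The linear term integrates to zero, and $\varphi''\le Q(n)\varphi(n)$. Since $Q(n+1)$, $\omega_{n+1}$ and $\omega_{n+2}$ all lie in $[Q(n+4),Q(n)]$, the bracket in $H_{n+1}-H_n$ is $O(b_n\varphi(n))$. Therefore
\begin{equation}
|H_{n+1}-H_n|\le C\psi_n\big[n^{-1-m/3}\Delta_n+(n^{-m/3}D_{n+1}+b_n)f_n\big]\ . \label{dH}
\end{equation}

We sum this inequality over two ranges. Fix $x_1\in[x_0,x_+)$, so that $\mu$ is positive near $x_1$, and let $n_1=\lfloor x_1/\eps\rfloor$. Constants $c_1,C_1$ may depend on $x_1$. For $n\le n_1$,
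\begin{equation}
\varphi(n)-\varphi(n+1)\ge c_1\varphi(n)/\sqrt n\ . \label{drop}
\end{equation}
If $\varphi(n+\sqrt n)\le\varphi(n)/2$, this follows from convexity. Otherwise it follows from $-\varphi'(n+1)\ge\int_{n+1}^{n+\sqrt n}Q\varphi\,dt$, where $Q\ge c_1/n$. Equation~\ref{H} now gives $\psi_nf_n\le C_1\sqrt n\,H_n$. With Eqs.~\ref{slow} and \ref{dH},
$$|H_{n+1}/H_n-1|\le C_1\big[n^{-1-m/3}+\sqrt n\,(D_{n+1}+b_n)\big]\ .$$
Summing over dyadic blocks, we find for large $L$
\begin{equation}
|H_n/H_L-1|\le C_1L^{-\min(m/3,\,1/2)}\ ,\qquad L\le n\le n_1\ . \label{range1}
\end{equation}

For $n_1\le n\le3N$, let $H_n^*=\max_{n_1/2\le k\le n}H_k$. Here $p_k\ge c$, so $\psi_n\le C\psi_k$, and Eq.~\ref{H} gives $\psi_n(f_k-f_{k-1})\le CH_k$. Thus
\begin{equation}
\psi_n\Delta_n\le CH_n^*\ ,\qquad\psi_nf_n\le\big[C_1\sqrt{n_1}+C(n-n_1)\big]H_n^*\ . \label{tail}
\end{equation}
Inserting these in Eq.~\ref{dH} gives $|H_{n+1}-H_n|\le\eta_nH_n^*$, with explicit $\eta_n$. All parts of $\sum_{n\ge n_1}\eta_n$ tend to zero with $\eps$, except
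$$C\sum_{n>n_1}(n-n_1)\,b_n\le C(m+4)\sum_{n>n_1}Q(n)\le C(m+4)\,|\log G(\eps n_1)|\ .$$
This is arbitrarily small when $x_1$ is close to $x_+$. Also $H^*_{n+1}\le(1+\eta_n)H^*_n$, and $H^*_{n_1}\simeq H_{n_1}$ by Eq.~\ref{range1}. So $H_n/H_{n_1}$ is then arbitrarily close to one throughout this range.

It remains to let $\eps\to0$ at fixed $n$. The functions $\varphi/\varphi(0)$ are bounded by $1$. By convexity and $\varphi''\le m\varphi/t$, their slopes are at most $1+m\max(0,-\log t)$ in absolute value, so they are equicontinuous. Any limit is a bounded solution of $\varphi''=m\varphi/t$ with value $1$ at $t=0$. The only such solution is
$$\varphi_0(t)=2\sqrt{mt}\,K_1(2\sqrt{mt})\ ,$$
with $K_1$ the modified Bessel function. By homogeneity, $F_n/\sigma^{mn}$ tends to $c(n,m)$, the value of $F_n$ given by Eq.~\ref{rec} with $p_k=(1+k/2)^m$. Hence $f_n\to f_n^0=c(n,m)[2^n/(n+1)!]^m$, and $H_n/[\eps^{m/2}\Phi(z)]$ tends to the positive number
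$$H_n^0=(n+2)^{m/2}\varphi_0(n)f_n^0-\Big(\frac{n+1}{n+2}\Big)^m(n+3)^{m/2}\varphi_0(n+1)f^0_{n-1}\ .$$
Equation~\ref{range1} passes to this limit. It shows that
\begin{equation}
\kappa_m=\lim_{n\to\infty}H_n^0 \label{kappa}
\end{equation}
exists and is finite and positive. Letting $\eps\to0$, then $L\to\infty$, then $x_1\to x_+$, we conclude that for any fixed $\theta>0$,
\begin{equation}
H_n\simeq\bar H\equiv\kappa_m\,\eps^{m/2}\Phi(z)\qquad\text{uniformly for }\theta N\le n\le3N\ . \label{cons}
\end{equation}

The two regions of fracture can now be described.

\medskip
a) {\em The tough region} ($\sigma\to0$ at fixed $n$). The sequence $v_n=(n+2)^{m/2}\varphi_0(n)f_n^0$ obeys
$$v_n=H_n^0+\big[1-2\sqrt{m/n}+O(1/n)\big]v_{n-1}\ ,$$
since $\varphi_0'/\varphi_0=-\sqrt{m/t}+O(1/t)$. So $2\sqrt{m/n}\,v_n$ is a weighted mean of its previous value and $\kappa_m+o(1)$, with weight $\simeq2\sqrt{m/n}$ on the latter. These weights have a divergent sum, and hence $2\sqrt{m/n}\,v_n\to\kappa_m$. Using $\varphi_0(t)\simeq\sqrt\pi\,(mt)^{1/4}e^{-2\sqrt{mt}}$, we obtain, as $n\to\infty$,
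\begin{equation}
c(n,m)\simeq\frac{\kappa_m}{2\sqrt\pi\,m^{3/4}}\;n^{(2m+1)/4}\,e^{2\sqrt{mn}}\Big(\frac{n!}{2^n}\Big)^m\ . \label{tough}
\end{equation}
The exponent $\gamma$ of Ref.~\cite{wl} is thus asymptotically $1$ for every $m$.

\medskip
b) {\em The brittle region} ($n\ge N$). For $\theta N\le n\le3N$, assumption (iii) gives
$$n\,|\log G(\eps n)|\to0\ ,\qquad\int_n^\infty|\log G(\eps t)|\,dt\to0\ .$$
It follows that $p_n\to1$, $P_n\simeq P_\infty$ and $n\omega_n\to0$. The integral equation for $y$ gives $\varphi(n)\to1$ and $n\varphi'(n)\to0$. Equation~\ref{tail} with $x_1=x_0$ gives $f_n\le Cn\bar H$. The second term of Eq.~\ref{H} is therefore $o(\bar H)$, and Eq.~\ref{cons} becomes $f_n-f_{n-1}\simeq\bar H$. Summing from $\theta N$ and letting $\theta\to0$, we get $F_n\simeq n\bar HP_\infty$ for $N\le n\le3N$.

To evaluate $P_\infty$ we use
\begin{equation}
\prod_{k\ge1}G(k\eps)\simeq(2\pi/\eps)^{m/2}e^{-A/\eps}\ . \label{stir}
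\end{equation}
For $G=\min(x,1)^m$ this is Stirling's formula. In general, $U(x)=\log G(x)-m\log\min(x,1)$ vanishes at $0$ and $\infty$, and has an integrable derivative by (i) and (ii). So
$$\sum_{k\ge1}U(k\eps)-\frac1\eps\int_0^\infty U\,dx=\int_0^\infty\Big(\frac x\eps-\Big\lfloor\frac x\eps\Big\rfloor-\frac12\Big)U'(x)\,dx\to0$$
by the Riemann--Lebesgue lemma, which proves Eq.~\ref{stir}. The product $P_\infty$ omits the factor $G(\eps)\simeq\eps^m$. Hence $\bar HP_\infty\simeq R$, and
\begin{equation}
F_n\simeq nR\qquad\text{uniformly for }N\le n\le3N\ . \label{linear}
\end{equation}
By Eqs.~\ref{apriori} and \ref{stir}, $\log R\simeq-2A/\sigma$, so these probabilities tend to zero.

Now let $n\ge3N$ be arbitrary, and divide the sample into blocks of lengths between $N$ and $2N$. The blocks are spanned independently, so some block is spanned with probability $1-e^{-(1+o(1))nR}$. Condition on which block is the first to be spanned. The whole sample then breaks unless, for some $d\ge1$, a bond at distance $d$ from this block is stronger than $(N+d+1)\eps$. The conditioning raises the probability of each such event by at most a factor $1+o(1)$, and $2\sum_{k\ge N}(1-p_k)\to0$. This proves the lower bound in Eq.~\ref{main}.

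For the upper bound, let $N'=\lfloor\theta N\rfloor$ with $\theta<1/4$. Extend each block into a window by adding the next $2N'$ bonds, where they exist. If the sample breaks, bond by bond, the first crack of length at least $N'$ has length below $2N'$. This crack is spanned and lies in a window. Let $\mathcal E_i$ be the event that window $i$, of length $w_i$, contains a spanned interval of length at least $N'$. If in addition no bond of the window is stronger than $(N'+2)\eps$, the whole window is spanned. Both events are decreasing in the strengths. Harris's inequality~\cite{harris} states that decreasing events of independent variables are positively correlated, and so are increasing events. Therefore
$$\mathrm{Prob}(\mathcal E_i)\le F_{w_i}/p_{N'}^{3N}\simeq w_iR\ ,\qquad1-F_n\ge\prod_i[1-\mathrm{Prob}(\mathcal E_i)]\ge e^{-(1+2\theta+o(1))nR}\ .$$
Letting $\theta\to0$ completes the proof of Eq.~\ref{main}.

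\section{Periodic and Open Boundaries}

Following Ref.~\cite{wl}, a crack that touches an {\em open} end puts all its load on its single tip. A crack of length $l$ then acts like an interior crack of length $2l$. Let $F_n^{(s)}$ be the failure probability with one open and one interior end. The argument that gave Eq.~\ref{alt} now gives
\begin{equation}
F_n^{(s)}=p_{2n-2}F^{(s)}_{n-1}-\sum_{r=2}^nF^{(s)}_{n-r}\,a_{2n-2r}(r)\ . \label{srec}
\end{equation}
Put $P_n^{(s)}=\prod_{k<n}p_{2k}$ and $f_n^{(s)}=F_n^{(s)}/P_n^{(s)}$. As before, $f_n^{(s)}$ is nondecreasing and starts from $1$.

Let $n\le3N$ be large. For $r<\delta\nu$ we use Eq.~\ref{a1} together with $P_n^{(s)}/P^{(s)}_{n-r}\ge\lambda^r$. For $r\ge\delta\nu$, Eqs.~\ref{Z} and \ref{ratio} give
$$|a_{2n-2r}(r)|\le p_{2n}Z_{r-1}\le P_r\,e^{C\sqrt n\log n}\ ,\qquad P_n^{(s)}/P_{n-r}^{(s)}\ge P_r^{(s)}\ge e^{c\nu}P_r\ ,$$
so these terms are exponentially small. Equation~\ref{srec} therefore yields
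$$0\le f_n^{(s)}-f_{n-1}^{(s)}\le Cn^{-1-m/3}f_{n-1}^{(s)}\ .$$
The relative increments are summable uniformly in $\eps$. By homogeneity, $\lim_{\eps\to0}f_n^{(s)}$ depends only on $n$ and $m$. Hence $\kappa_m'=\lim_{n\to\infty}\lim_{\eps\to0}f_n^{(s)}$ exists in $[1,\infty)$, and $f_N^{(s)}\to\kappa_m'$. Since $P_N^{(s)}\simeq\prod_{k\ge1}G(k\sigma)$, Eq.~\ref{stir} gives
\begin{equation}
F_N^{(s)}\simeq V(\sigma)\equiv\kappa_m'\,(2\pi/\sigma)^{m/2}\,e^{-A/\sigma}\ . \label{V}
\end{equation}

The block argument of Sec.~II applies to a ring without change. For an open end it needs two modifications. In the lower bound, we put a block of length $N$ at that end. It breaks on its own with probability $F_N^{(s)}$, and the bulk contribution it displaces is $NR=o(V)$. In the upper bound, the first crack of length at least $N'$ may touch the end. We therefore add the event that some end interval of length between $N'$ and $2N'$ breaks on its own. By Harris's inequality, its probability is at most $F_N^{(s)}/p_{N'}^N\simeq V$. Thus a sample with $\chi$ open ends fails with probability
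\begin{equation}
F_n^{(\chi)}(\sigma)\simeq1-\exp[-nR(\sigma)-\chi V(\sigma)]\ , \label{all}
\end{equation}
uniformly in $n\ge9\sigma^{-3/2}$. Here $\chi=0$ for interior or periodic, $\chi=1$ for semi-open, and $\chi=2$ for open boundary conditions.

The surface exponent is half the bulk one. It has no square-root term, as one expects for a crack with a single tip. Wu and Leath observed numerically that the curves for the four boundary conditions merge at large $n$. Equation~\ref{all} places this merging at $n\approx V/R$, a size exponentially large in $1/\sigma$.

\section{Explicit Forms and the Limit Law of the Strength}

We first show that, under (i)--(iii),
\begin{equation}
\log\Phi(z)\le B\sqrt z\ ,\qquad\log\Phi(z)\simeq B\sqrt z\ . \label{logphi}
\end{equation}
Let $w=-\varphi'/\varphi$. Then $\log\Phi=\int_0^\infty w\,dt$, while $B\sqrt z=\int_0^\infty\sqrt Q\,dt$. Since $\varphi'(t)^2=-2\int_t^\infty Q\varphi\varphi'\le Q(t)\varphi(t)^2$, we have $w\le\sqrt Q$, which is the upper bound. The equation $w'=w^2-Q$ gives $\sqrt Q-w\le-w'/2w$. By Eq.~\ref{drop}, $\int_1^{n_1}(\sqrt Q-w)\,dt\le C_1\log z$. Letting $x_1\to x_+$ proves Eq.~\ref{logphi}. Consequently
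\begin{equation}
\log R(\sigma)=-\frac{2A}\sigma+[B+o(1)]\sqrt{\frac2\sigma}\ . \label{twoterm}
\end{equation}
No choice of constants in Eq.~\ref{fit} reproduces the first term as $\sigma\to0$, and no choice in Eq.~\ref{gum} reproduces both terms. Since $P_\infty\le\min_nF_n\le F_N$, the failure probability at the optimal size is $\exp[-2A/\sigma+O(\sigma^{-1/2})]$.

For the power law $G=x^m$ we have $q=m/x$ on $(0,1)$, with $y(1)=1$ and $y'(1)=0$. A second solution is $\sqrt{x/mz}\,I_1(2\sqrt{mzx})$. Equating the values of the Wronskian at $x=0$ and $x=1$ gives exactly
\begin{equation}
\Phi(z)=I_0(2\sqrt{mz})\ . \label{phipow}
\end{equation}
For Weibull bonds, $q=mx^{m-1}/(e^{x^m}-1)$, and the result is
\begin{equation}
\Phi(z)\simeq\frac{(\log z)^{(m-1)/2m}}{2\pi\sqrt z}\;e^{B\sqrt z}\ . \label{phiwei}
\end{equation}

To derive Eq.~\ref{phiwei}, put $\zeta(x)=\int_x^\infty\sqrt{zq}$ and fix a large $L$. Let $\xi_1=L/z$, define $\xi_2$ by $\zeta(\xi_2)=L$, and set $g=m\xi_2^{m-1}$. As $z\to\infty$, we have $\xi_2^m\simeq\log z$ and $\sqrt{zq(\xi_2)}\simeq gL/2$. In the variable $\tau=g(x-\xi_2)\ge0$, the coefficient $zq/g^2$ tends to $L^2e^{-\tau}/4$, and is bounded by $CL^2\exp(-c\tau^{\min(m,1)})$. The integral equation then gives $y\to I_0(Le^{-\tau/2})$, together with its first derivative. At $\xi_2$, therefore, $y\to I_0(L)$ and $-y'/\sqrt{zq}\to I_1(L)$. Both limits equal $e^L(2\pi L)^{-1/2}[1+O(1/L)]$.

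On $[\xi_1,\xi_2]$ we use the Liouville--Green theorem~\cite{olver}. If
$$\mathcal V=\int_{\xi_1}^{\xi_2}(zq)^{-1/4}\,\big|[(zq)^{-1/4}]''\big|\,dx$$
is small, it provides solutions $(zq)^{-1/4}e^{\pm\zeta}[1+O(\mathcal V)]$, with logarithmic derivatives $\mp\sqrt{zq}\,[1+O(\mathcal V)]-q'/4q$. The integrand is $O(z^{-1/2}x^{-3/2})$ for $x\le1$ and $O(x^{2m-2}/\sqrt{zq})$ for $x\ge1$. So $\mathcal V=O(L^{-1/2})$. We match at $\xi_2$, where $q'/q=O(\sqrt{zq}/L)$. The solution with $e^{-\zeta}$ enters with relative weight $O(L^{-1/2})$, and this weight does not grow toward $\xi_1$. Hence
$$y(\xi_1)=[1+O(L^{-1/2})]\,(g/4\pi)^{1/2}\,[zq(\xi_1)]^{-1/4}e^{\zeta(\xi_1)}\ .$$
Finally, $zq(\xi_1)\simeq mz^2/L$ and $\zeta(\xi_1)=B\sqrt z-2\sqrt{mL}+o(1)$, while $y(\xi_1)/\Phi\to\varphi_0(L)$ by Sec.~II. Letting $z\to\infty$ and then $L\to\infty$ gives $\Phi\simeq(g/mz)^{1/2}e^{B\sqrt z}/2\pi$, which is Eq.~\ref{phiwei}.

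The case $m=1$ provides a check. There $y={}_2F_1(i\sqrt z,-i\sqrt z;1;e^{-x})$, so that $\Phi=\sinh(\pi\sqrt z)/(\pi\sqrt z)$ exactly, and $B=\pi$.

For both families, then,
\begin{equation}
R(\sigma)\simeq K\,z^{\beta}(\log z)^{\beta'}\exp(-Az+B\sqrt z)\ ,\qquad z=2/\sigma\ , \label{explicit}
\end{equation}
with the following constants.
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c}
 & Power law & Weibull\\ \hline
$A$ & $m$ & $\Gamma(1+1/m)\sum_{k\ge1}k^{-1-1/m}$\\
$B$ & $2\sqrt m$ & $m^{-1/2}\int_0^\infty s^{(1-m)/2m}(e^s-1)^{-1/2}\,ds$\\
$\beta$ & $m-1/4$ & $m-1/2$\\
$\beta'$ & $0$ & $(m-1)/2m$\\
$K$ & $\kappa_m(2\pi)^{m/2}/(2\sqrt\pi\,m^{1/4})$ & $\kappa_m(2\pi)^{m/2-1}$
\end{tabular}
\end{center}

The limit law of the breaking stress $\sigma_b$ follows. Let $\ell=\log n$ and
\begin{equation}
u_n=\ell+B\sqrt{\ell/A}+\beta\log(\ell/A)+\beta'\log\log\ell+\frac{B^2}{2A}+\log K\ .
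\end{equation}
If $Az=u_n+t$ with $t$ fixed, then $B\sqrt z=B\sqrt{\ell/A}+B^2/2A+o(1)$. Equation~\ref{explicit} gives $nR\to e^{-t}$, and $V\to0$. By Eq.~\ref{all}, for all four boundary conditions,
\begin{equation}
\lim_{n\to\infty}\mathrm{Prob}\Big(\frac{2A}{\sigma_b}-u_n\le t\Big)=\exp(-e^{-t})\ . \label{limit}
\end{equation}
To leading order $\sigma_b\simeq2A/\log n$ in probability, which for uniform bonds confirms the estimate of Ref.~\cite{khh}. The first relative correction is $-B/\sqrt{A\log n}$, whereas the relative scatter between samples is only of order $1/\log n$. The leading-order formula thus overestimates the strength by a diverging number of widths of its distribution.

\section{Conclusion}

We have solved the recursion of the 1D LLS model asymptotically at weak stress, for a class of continuous disorder that contains uniform bonds and Weibull bonds of every modulus. The failure probability is given by Eqs.~\ref{main} and \ref{all}, with vanishing relative error. Its leading exponent is of modified-Gumbel type with $\alpha=1$. The alternation of the two crack tips adds a term of order $\sigma^{-1/2}$, which makes the sample weaker. Coalescence of cracks affects only the constant $\kappa_m$, and the same constant governs the tough region. We have obtained $\kappa_m$ and $\kappa_m'$ as limits and not in closed form, and we have not bounded the error at a given finite stress. The extension to higher dimensions proposed in Ref.~\cite{wl} is not treated here.

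\end{document}
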